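\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NAM}{\pi^{\mathrm{NAM}}}

\begin{document}

\title{Negative Assortative Disclosure in Lemons Markets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Giovan Paolo and Higueras (2025) show that the signal maximizing weighted
trade volume in a competitive lemons market pairs efficient with inefficient
sellers in negative assortative order. Depending on the weights, it takes a
reveal--pool or a pool--reveal--pool form. We give one short proof of both
results, covering optimality and uniqueness together, that does not use duality.
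We rank sellers by price, insert those who do not trade at a single point of the
ranking, and compare the cumulative distribution of ranks under the candidate
signal and under a rival that does at least as well. The rival's lead starts at
zero and cannot exceed its own running average, which forces the two signals to
coincide. Strict monotonicity and strict convexity turn out to be unnecessary.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A regulator or a platform that knows the quality of sellers' goods can increase
trade by disclosing only part of what it knows. A seller whose good is worth less
than it costs will find a buyer if she is pooled with a seller whose good is worth
more than it costs. Adverse selection limits this cross-subsidy, since the better
seller withdraws once the price of the pool falls below her cost. The designer
must therefore decide which weak sellers to support, and whom to pool them with.

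\citet{DH}, henceforth DH, answer both questions in a market \`a la
\citet{Akerlof} with a continuum of types. Each efficient seller is paired with
one inefficient seller and receives exactly her cost, and better efficient sellers
get worse partners. The sellers who do not trade form an interval. In the first of
their two main results this interval lies at the bottom of the type space
(Proposition 2 in DH). In the second it lies in the interior (Proposition 3 in DH).

Their proof is based on duality. It assumes strong duality provisionally, and
derives the form of a solution from complementary slackness through seven lemmas.
It then constructs multipliers for each of the two results and checks the dual
constraints, in three cases for the first and four for the second.

We replace all of this with one direct comparison, which takes about a page
(Appendix~\ref{sec:comparison}). Rank sellers by the price they receive, and place
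all those who do not trade at one suitably chosen price $z$. Under the candidate
signal, the sellers with rank at most $y$ then form an interval of types, for every
$y$. This interval consists of the \emph{best} types willing to sell at $y$.
Because prices are posterior means, a rival signal that does at least as well can
put more mass below rank $y$ only if it has already put more mass below lower
ranks. It starts level, so it never gets ahead. An accounting identity shows that
it cannot fall behind either, and the two signals must coincide.

The comparison gives a sufficient condition for unique optimality that involves a
single price (Proposition~\ref{prop:cutoff}). Both results of DH follow in a few
lines (Propositions~\ref{prop:increasing} and~\ref{prop:convex}), with weak
monotonicity and convexity in place of their strict versions. In the second result
we also find that the optimal signal is unique, where DH show that all solutions
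belong to a one-parameter family. We make explicit a continuity condition that DH
use in proving that result, and show that the result is false without it. The
argument is self-contained and includes the construction of the signals.

\paragraph{Related literature.}
The problem is one of information design \citep{RS,KG}, and the closest work is
DH. The model, the two signals, the differential equation that defines them and
the intermediate value argument that locates $z$ are all theirs. We know of no
other proof of their results. With finitely many types, \citet{GL} rank banks by a
gain-to-cost ratio and obtain stress tests that pool weak banks with strong ones.
\citet{GT} show that the unique optimal rating system in a competitive insurance
market is negative assortative; in their solution everyone trades, so there is no
choice of whom to exclude. \citet{KCW} develop a general theory of negative
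assortative disclosure by duality, under smoothness assumptions that fail here.

\smallskip\noindent
The tools we use are classical. Working with the integral of the distribution
function of posterior means follows \citet{GK} and \citet{Kolotilin}. Our two
pointwise inequalities are instances of the argument of \citet{NP}, and the
running-average step is the one behind the uniqueness theorem of \citet{Nagumo}.
What we add is the ranking, which reduces both results to the single
inequality~\eqref{eq:main}. The integrating factor of that inequality is, up to
normalization, the multiplier that DH attach to the martingale constraint, but we
never need to construct it.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:problem} states
the designer's problem and defines the signals. Section~\ref{sec:results} contains
the results, and Section~\ref{sec:conclusion} concludes. Proofs are in the
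Appendix.

\section{Model}\label{sec:model}

\paragraph{Preliminaries.}
All sets and functions are Borel. We write $\ind_E$ for the indicator of $E$, and
$h^+=\max\{h,0\}$. A solution is \emph{unique} if every other solution equals it
as a measure. This is the same as equality of the conditional distributions for
almost every type.

\subsection{General Framework}

The setting is that of DH. A seller's quality $\theta\in[0,1]$ has distribution
$F$, with a positive and continuously differentiable density $f$. Her good is worth
$\theta$ to buyers and costs her $c(\theta)$, where $c$ is positive and
continuously differentiable. The designer commits to a public signal about
$\theta$. After each realization, the sellers whose cost does not exceed the price
sell, and the price equals their average quality.

\begin{assumption}[Gains at the top]\label{assn:top}
The function $c$ is strictly increasing. For some $\theta^*\in(0,1)$, the
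difference $\theta-c(\theta)$ is negative below $\theta^*$ and positive above it.
\end{assumption}

Thus $c(\theta^*)=\theta^*<c(1)<1$. Types above $\theta^*$ are \emph{efficient}
and types below it are \emph{inefficient}. The designer gains $\alpha(\theta)$ when
type $\theta$ trades. The weight $\alpha$ is bounded and, unless we say otherwise,
positive.

\section{Information design problem}\label{sec:problem}

DH formulate the problem, and state their results, in terms of the joint
distribution $\pi$ on $[0,1]^2$ of the type $\theta$ and the posterior mean $x$. We
call such a distribution a \emph{signal}. It is \emph{feasible} if
\begin{gather}
\text{the marginal distribution of $\theta$ is $F$,}\tag{$BP$}\label{BP}\\
\int_{\{x\in S\}}(x-\theta)\,d\pi=0\quad\text{for every }S\subseteq[0,1],
\tag{$M$}\label{M}\\
x\ge\min\{\theta,c(\theta)\}\quad\text{$\pi$-almost surely.}\tag{$PM$}\label{PM}
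\end{gather}
Trade takes place, at price $x$, when $x\ge\theta^*$. The designer solves
\begin{equation}\tag{$P$}\label{P}
\max_{\pi\text{ feasible}}\ V(\pi),\qquad
V(\pi)=\int_{\{x\ge\theta^*\}}\alpha(\theta)\,d\pi .
\end{equation}
As in DH, the following assumption is maintained along with
Assumption~\ref{assn:top}.

\begin{assumption}[Infeasibility of full trade]\label{assn:full}
Every feasible $\pi$ has $\pi(x\ge\theta^*)<1$.
\end{assumption}

We need two immediate consequences of feasibility.

\begin{lemma}\label{lem:basic}
Let $\pi$ be feasible. Then
\textup{(i)} $c(\theta)\le\max\{x,\theta^*\}$ almost surely, and
\textup{(ii)} $x=\theta$ almost surely on $\{x\le\theta^*\}$. In particular,
$\pi(x=\theta^*)=0$.
\end{lemma}

The candidate signals pair an efficient type $t$ with an inefficient type $K(t)$
at the price $c(t)$. For the pair to have mean $c(t)$, the shortfall of one member
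must offset the excess of the other:
\begin{equation}\tag{ODE}\label{ODE}
\bigl(c(t)-K(t)\bigr)\,f(K(t))\,\bigl(-K'(t)\bigr)=\bigl(t-c(t)\bigr)\,f(t).
\end{equation}
This is the differential equation of DH, with denominators cleared and $x=c(t)$.

\begin{lemma}[Matching functions]\label{lem:matching}
Among the continuous functions $[\theta^*,1]\to[0,\theta^*]$ that solve
\eqref{ODE} on $(\theta^*,1]$, there is exactly one, $A$, with
$A(\theta^*)=\theta^*$, and exactly one, $B$, with $B(1)=0$. Both are strictly
decreasing, and $B<A$ on $[\theta^*,1]$.
\end{lemma}

Index partners by price, setting $a=A\circ c^{-1}$ and $b=B\circ c^{-1}$ on
$[\theta^*,c(1)]$, and let $\underline\theta=A(1)\in(0,\theta^*)$. The functions
that DH call $g_1$ and $g_2$ are $b^{-1}$ and $a^{-1}$.

\begin{definition}[Negative assortative signals]\label{def:signal}
For $z\in(\theta^*,c(1)]$, let $J_z=(b(z),a(z))$. The signal $\pi^z$ is the
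distribution of $(\theta,x_z(\theta))$ when $\theta\sim F$, where
\[
x_z(\theta)=
\begin{cases}
b^{-1}(\theta)&\text{if }\theta\in[0,b(z)],\\
\theta&\text{if }\theta\in J_z,\\
a^{-1}(\theta)&\text{if }\theta\in[a(z),\theta^*],\\
c(\theta)&\text{if }\theta\in(\theta^*,1].
\end{cases}
\]
\end{definition}

The types that do not trade under $\pi^z$ are those in $J_z$. For $z=c(1)$ we have
$J_z=(0,\underline\theta)$, and $\pi^z$ is the \emph{reveal--pool} signal $\NAM$ of
DH. For $z<c(1)$, it is their \emph{pool--reveal--pool} signal
$\pi^{z-\mathrm{NAM}}$.

\begin{lemma}[Feasibility]\label{lem:feasible}
Each $\pi^z$ is feasible.
\end{lemma}

The three lemmas are proved in Appendix~\ref{sec:preliminary}.

\section{Results}\label{sec:results}

\subsection{Volume of trade}\label{sec:volume}

For $x>\theta^*$ and $\theta\in[0,\theta^*]$, define the ratio
\[
r_x(\theta)=\frac{\alpha(\theta)}{x-\theta}.
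\]
The next two statements are Propositions 2 and 3 of DH, in a somewhat stronger
form.

\begin{proposition}\label{prop:increasing}
If $r_{c(1)}$ is nondecreasing on $[0,\theta^*]$, then $\NAM$ is the unique
solution to \eqref{P}.
\end{proposition}

\begin{proposition}\label{prop:convex}
Let $\alpha$ be continuous on $[0,\theta^*]$. Suppose that $r_x$ is convex for each
$x\in(\theta^*,c(1))$, and that $r_{c(1)}(0)>r_{c(1)}(\underline\theta)$. Then
exactly one $z\in(\theta^*,c(1))$ satisfies $r_z(b(z))=r_z(a(z))$, and $\pi^z$ is
the unique solution to \eqref{P}.
\end{proposition}

Both follow from one criterion, in which $\alpha$ need not be positive.

\begin{proposition}\label{prop:cutoff}
Let $z\in(\theta^*,c(1)]$ and $\kappa>0$. Suppose that, almost everywhere,
\begin{equation}\label{eq:cutoff}
r_z\le\kappa\ \text{ on }J_z
\qquad\text{and}\qquad
r_z\ge\kappa\ \text{ on }[0,\theta^*)\setminus J_z .
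\end{equation}
Then $\pi^z$ is the unique solution to \eqref{P}.
\end{proposition}

The proofs are in Appendix~\ref{sec:proof_volume}. We first explain the two parts
of the argument.

\paragraph{Who is excluded.}
Selling type $\theta$ at price $z$ takes a subsidy of $z-\theta$, so $r_z(\theta)$
is the designer's gain per unit of subsidy. Condition~\eqref{eq:cutoff} says that
$\pi^z$ excludes the types with the lowest gain per unit. Hence a rival signal can
do as well only if the total of $z-\theta$ over the types it excludes is no larger
than under $\pi^z$. This is the only place where the weights enter.

\paragraph{Why no rival can get ahead.}
Give each seller who trades a rank equal to her price, and give the others rank
$z$. No feasible signal gives a rank of $y$ or less to a type whose cost exceeds
$y$. The signal $\pi^z$ fills these ranks with the highest of the remaining types.
A rival that puts more mass there must use lower types. Since prices are posterior
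means, it must pay for them with lower prices, which means that it was already
ahead at lower ranks. Excluded types cannot help, by the previous paragraph. So
there is no first rank at which the rival takes the lead.

\paragraph{The role of continuity.}
Convexity makes $\alpha$ continuous on $(0,\theta^*)$, so the continuity hypothesis
in Proposition~\ref{prop:convex} only concerns the two endpoints. DH do not list it
in their statement, but they use it in their intermediate value argument. It cannot
be dropped at either endpoint, even under strict convexity.

At $0$, take $\alpha=1$ on $(0,1]$ and $\alpha(0)$ large. The other hypotheses
hold, but the objective is the same as for $\alpha\equiv1$, so the only solution is
$\NAM$. At $\theta^*$, take $\alpha(\theta)=(\theta^*-\theta)^3$ for
$\theta<\theta^*$, and $\alpha=1$ elsewhere. Each $r_x$ is strictly convex, and is
strictly decreasing on $[0,\theta^*)$, so the other hypotheses hold again. By
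\eqref{ODE}, with $z=c(t)$,
\[
\frac{d}{dt}V(\pi^{c(t)})=\bigl(t-c(t)\bigr)f(t)\bigl[r_z(a(z))-r_z(b(z))\bigr]<0 .
\]
Thus every $\pi^z$ is improved by lowering $z$, and none is optimal.

\subsection{Price and surplus}\label{sec:price}

DH also consider the payoff $x-(1-\beta)c(\theta)$ from each trade, where
$\beta\in[0,1]$. By \eqref{M}, this gives problem \eqref{P} with the weight
$\alpha(\theta)=\theta-(1-\beta)c(\theta)$. They assume that this weight is
negative below some $\theta_\beta\in[0,\theta^*]$ and positive above it. Under that
assumption we recover their Proposition 4.

\begin{proposition}\label{prop:price}
Let $\alpha(\theta)=\theta-(1-\beta)c(\theta)$.
\begin{enumerate}
\item If $\theta_\beta\le\underline\theta$ and $r_{c(1)}$ is nondecreasing on
$[\theta_\beta,\theta^*]$, then $\NAM$ is the unique solution to \eqref{P}.
\item If $\theta_\beta>\underline\theta$, a feasible signal solves \eqref{P} if and
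only if, almost surely, the types that trade are exactly those above
$\theta_\beta$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:proof_price}.

\section{Conclusion}\label{sec:conclusion}

The reveal--pool and pool--reveal--pool signals are optimal for the same reason.
Once excluded sellers are placed at the right point of the price ranking, each
signal fills every initial segment of the ranking with the best sellers available,
and this property alone delivers optimality and uniqueness. We have kept to a cost
function that crosses the diagonal once, as in the main results of DH, and have not
treated their extension to several crossings.

\appendix

\section{Preliminary Results}\label{sec:preliminary}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
If $\theta>\theta^*$, then \eqref{PM} gives $x\ge c(\theta)>\theta^*$. If
$\theta\le\theta^*$, then $c(\theta)\le\theta^*$ and \eqref{PM} gives $x\ge\theta$.
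This proves (i), and shows that $x\ge\theta$ on $\{x\le\theta^*\}$. Condition
\eqref{M} with $S=[0,\theta^*]$ turns this inequality into an equality. The last
claim follows because $F$ has no atoms.
\end{proof}

\begin{lemma}[Pairing]\label{lem:pairing}
Let $\theta^*\le t_1\le t_2\le1$, and let $K:[t_1,t_2]\to[0,\theta^*]$ be
continuous and solve \eqref{ODE} on $(t_1,t_2)$. Assign the mean $c(t)$ to both $t$
and $K(t)$, for each $t\in[t_1,t_2]$. A signal that consists of finitely many such
blocks, on non-overlapping sets of types, and sets $x=\theta$ for all other types
is feasible.
\end{lemma}

\begin{proof}
Conditions \eqref{BP} and \eqref{PM} are immediate, and types with $x=\theta$
contribute nothing to \eqref{M}. By \eqref{ODE}, $K'$ is continuous and negative on
$(t_1,t_2)$. Substituting $\theta=K(t)$ for the inefficient types, a block
contributes
\[
\int_{t_1}^{t_2}\ind_S(c(t))\Bigl[\bigl(c(t)-t\bigr)f(t)
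+\bigl(c(t)-K(t)\bigr)f(K(t))\bigl(-K'(t)\bigr)\Bigr]dt=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Set $f(u)=f(0)$ for $u<0$, and write \eqref{ODE} as $K'=G(t,K)$, where
\[
G(t,u)=-\frac{(t-c(t))f(t)}{(c(t)-u)f(u)},\qquad t\in[\theta^*,1],\ u\le\theta^*.
\]
This function is negative for $t>\theta^*$. It is singular at the corner
$(\theta^*,\theta^*)$, so we do not start a solution there directly. On every strip
$[t_0,1]\times(-\infty,u_0]$ that omits the corner, $G$ is bounded, continuous, and
Lipschitz in $u$. By the Picard--Lindel\"of theorem, solutions in such a strip
exist up to $t=1$, are determined by their value at any one point, and depend
continuously on their initial value.

For $u<\theta^*$, let $K_u$ be the solution with $K_u(\theta^*)=u$. Then $K_u(t)$
is strictly decreasing in $t$, and continuous and strictly increasing in $u$. Define
$A=\lim_{u\uparrow\theta^*}K_u$. For $t_0>\theta^*$, bounded convergence in
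$K_u(t)-K_u(t_0)=\int_{t_0}^tG(s,K_u(s))\,ds$ shows that $A$ solves \eqref{ODE} on
$(\theta^*,1]$. Since $K_u\le A\le\theta^*$ for every $u$, the function $A$ is
continuous at $\theta^*$, with $A(\theta^*)=\theta^*$. It is strictly decreasing
because $G<0$.

If $A(t_2)=0$ for some $t_2\le1$, Lemma~\ref{lem:pairing} applied to $A$ on
$[\theta^*,t_2]$ gives a feasible signal under which every type trades, contrary to
Assumption~\ref{assn:full}. Hence $A(1)>0>K_0(1)$, and so $K_u(1)=0$ for some
$u\in(0,\theta^*)$. Take $B=K_u$, which lies strictly below $A$.

The function $B$ is unique because it is determined by $B(1)$. For $A$, note that
along any solution $(F\circ K)'=-(t-c(t))f(t)/(c(t)-K)$, which is decreasing in the
value of $K$. For any two solutions, $(F\circ K-F\circ\tilde K)^2$ is therefore
nonincreasing in $t$. If it vanishes at $\theta^*$, it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
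Apply Lemma~\ref{lem:pairing} with $A$ on $[\theta^*,c^{-1}(z)]$ and $B$ on
$[c^{-1}(z),1]$. The two blocks do not overlap, because $b(z)<a(z)$.
\end{proof}

\section{Proofs of Section~\ref{sec:volume}}\label{sec:proof_volume}

\paragraph{Outline of the Proofs.}
To prove Proposition~\ref{prop:cutoff}, we take a feasible $\pi$ with
$V(\pi)\ge V(\pi^z)$ and show that $\pi=\pi^z$. Since $\pi^z$ is feasible, this
establishes both optimality and uniqueness. Propositions~\ref{prop:increasing}
and~\ref{prop:convex} then only require a choice of $z$ and $\kappa$.

\paragraph{Notation.}
Let $N=\{x<\theta^*\}$ be the event of no trade. Define the \emph{rank}
$\rho(x)=x$ if $x\ge\theta^*$, and $\rho(x)=z$ otherwise. For $y\in[\theta^*,1]$,
let
\[
E_y=\{\rho(x)\le y\},\qquad
I_y=\{\theta:\ \theta\ge k(y),\ c(\theta)\le y\},\qquad
k(y)=\begin{cases}
a(y)&\text{if }y<z,\\
b(y)&\text{if }z\le y\le c(1),\\
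0&\text{if }y>c(1).
\end{cases}
\]
Definition~\ref{def:signal} shows that
\begin{equation}\label{eq:interval}
\rho(x_z(\theta))\le y\iff\theta\in I_y .
\end{equation}
(The lower end of $I_y$ jumps from $a(z)$ to $b(z)$ at $y=z$, when the excluded
types enter.) Finally, let
\[
\nu=\pi-\pi^z,\qquad h(y)=\nu(E_y),\qquad L=\int_N(z-\theta)\,d\nu .
\]
The function $h$ is the rival's lead at rank $y$. It is bounded and
right-continuous, and $h(\theta^*)=0$ by Lemma~\ref{lem:basic}(ii).

\subsection{Proof of Proposition~\ref{prop:cutoff}}\label{sec:comparison}

\paragraph{Step 1: $L\le0$.}
Both signals have marginal $F$, and under $\pi^z$ the event $N$ is
$\{\theta\in J_z\}$. Therefore
\[
V(\pi^z)-V(\pi)-\kappa L
=\int_N\bigl[\alpha(\theta)-\kappa(z-\theta)\bigr]d\nu
=\int\bigl[\alpha(\theta)-\kappa(z-\theta)\bigr]
\bigl[\ind_N-\ind_{J_z}(\theta)\bigr]d\pi .
\]
The last integrand is nonnegative almost surely. If $\theta\in J_z$, both factors
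are nonpositive by \eqref{eq:cutoff}. If $\theta\notin J_z$, the integrand vanishes
off $N$, while on $N$ we have $\theta<\theta^*$ by Lemma~\ref{lem:basic}(ii), and
both factors are nonnegative. Hence $\kappa L\le V(\pi^z)-V(\pi)\le0$.

\paragraph{Step 2: An inequality for the lead.}
Write $y-\theta=(y-\rho(x))+(\rho(x)-\theta)$ and integrate over $E_y$ against
$\nu$. The first term gives $\int_{\theta^*}^yh$, by Fubini's theorem. The second
integrates to zero over $\{\theta^*\le x\le y\}$ by \eqref{M}, and to $L$ over $N$,
which is part of $E_y$ exactly when $y\ge z$. Thus
\begin{equation}\label{eq:accounting}
\int_{E_y}(y-\theta)\,d\nu=\int_{\theta^*}^yh(s)\,ds+L\,\ind_{\{y\ge z\}} .
\end{equation}
Next, by \eqref{eq:interval} and \eqref{BP},
\begin{equation}\label{eq:best}
\int_{E_y}\bigl(\theta-k(y)\bigr)d\nu
=\int\bigl(\theta-k(y)\bigr)\bigl[\ind_{E_y}-\ind_{I_y}(\theta)\bigr]d\pi\le0,
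\end{equation}
because the last integrand is nonpositive almost surely. Indeed, if
$\theta\in I_y$, then $\theta\ge k(y)$ and the bracket is nonpositive. If
$\theta\notin I_y$, the integrand vanishes off $E_y$. On $E_y$,
Lemma~\ref{lem:basic}(i) gives $c(\theta)\le\rho(x)\le y$, so $\theta\notin I_y$
means $\theta<k(y)$. Adding \eqref{eq:accounting} and \eqref{eq:best} yields
\begin{equation}\label{eq:main}
\bigl(y-k(y)\bigr)\,h(y)\ \le\ \int_{\theta^*}^yh(s)\,ds+L\,\ind_{\{y\ge z\}}
\qquad\text{for all }y\in[\theta^*,1].
\end{equation}

\paragraph{Step 3: $h\equiv0$ and $L=0$.}
For $y>\theta^*$, let $H(y)=(y-\theta^*)^{-1}\int_{\theta^*}^yh^+(s)\,ds$ be the
running average of $h^+$. Since $k\le\theta^*$ and $L\le0$, inequality
\eqref{eq:main} gives $h^+\le H$. The function $H$ is locally Lipschitz, and
\[
H'(y)=\frac{h^+(y)-H(y)}{y-\theta^*}\le0\quad\text{almost everywhere.}
\]
Moreover, $H(y)\to h^+(\theta^*)=0$ as $y\downarrow\theta^*$. Hence $H\equiv0$, and
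$h\le0$.

Now take $y=1$ in \eqref{eq:accounting}. The event $E_1$ is the whole space, so the
left side is zero by \eqref{BP}, and $\int_{\theta^*}^1h+L=0$. Both terms are
nonpositive, so both vanish. As $h$ is right-continuous and $h(1)=0$, we conclude
that $h\equiv0$.

\paragraph{Step 4: $\pi=\pi^z$.}
By Step 3, \eqref{eq:main} holds with equality, and hence so does \eqref{eq:best}.
Its integrand has one sign and $F$ has no atom at $k(y)$, so
$\ind_{E_y}=\ind_{I_y}(\theta)$ $\pi$-almost surely. Applying this to all rational
$y$ and using \eqref{eq:interval}, we get $\rho(x)=\rho(x_z(\theta))$ $\pi$-almost
surely.

For all but finitely many $\theta\notin J_z$, this common rank is
$x_z(\theta)\ne z$, and so $x=x_z(\theta)$. It follows that $\theta\in J_z$, and
thus $\theta<x$, almost surely on $\{x=z\}$. Condition \eqref{M} with $S=\{z\}$
then gives $\pi(x=z)=0$. The types in $J_z$ have rank $z$, so they must lie in $N$,
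where $x=\theta=x_z(\theta)$ by Lemma~\ref{lem:basic}(ii). Hence $x=x_z(\theta)$
$\pi$-almost surely, that is, $\pi=\pi^z$. \qed

\subsection{Proofs of Propositions~\ref{prop:increasing} and~\ref{prop:convex}}

\begin{proof}[Proof of Proposition~\ref{prop:increasing}]
Take $z=c(1)$, so that $J_z=(0,\underline\theta)$, and
$\kappa=r_{c(1)}(\underline\theta)>0$. Monotonicity gives \eqref{eq:cutoff} at
every $\theta\ne0$, and Proposition~\ref{prop:cutoff} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
The function $z\mapsto r_z(b(z))-r_z(a(z))$ is continuous on $(\theta^*,c(1)]$, and
positive at $c(1)$ by hypothesis. As $z\downarrow\theta^*$, the term $r_z(b(z))$
stays bounded because $b(\theta^*)<\theta^*$, while $r_z(a(z))\to\infty$ because
$a(z)\to\theta^*$ and $\alpha(\theta^*)>0$. So the function has a zero
$z\in(\theta^*,c(1))$.

At any such zero, let $\kappa=r_z(b(z))=r_z(a(z))>0$. A convex function that equals
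$\kappa$ at both ends of $J_z$ is at most $\kappa$ inside $J_z$ and at least
$\kappa$ outside it. By Proposition~\ref{prop:cutoff}, $\pi^z$ is the unique
solution. Different values of $z$ give different intervals $J_z$, and hence
different signals, so there is only one zero.
\end{proof}

\section{Proofs of Section~\ref{sec:price}}\label{sec:proof_price}

\begin{proof}[Proof of Proposition~\ref{prop:price}]
If $\theta_\beta<\underline\theta$, then $\kappa=r_{c(1)}(\underline\theta)$ is
positive. Since $r_{c(1)}$ is negative below $\theta_\beta$ and nondecreasing above
it, \eqref{eq:cutoff} holds with $z=c(1)$, and Proposition~\ref{prop:cutoff}
applies.

Now let $\theta_\beta\ge\underline\theta$. Every feasible $\pi$ has
$V(\pi)\le\int_{\theta_\beta}^1\alpha\,dF$, with equality if and only if, almost
surely, exactly the types above $\theta_\beta$ trade. The bound is attained by the
signal of Lemma~\ref{lem:pairing} with the single block $A$ on
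$[\theta^*,A^{-1}(\theta_\beta)]$. This proves part 2. If
$\theta_\beta=\underline\theta$, it also shows that $\NAM$ is optimal, and that
every solution has the same unweighted volume of trade as $\NAM$. By
Proposition~\ref{prop:increasing} with constant weights, every solution equals
$\NAM$.
\end{proof}

\end{document}
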